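# Horizontal Dehn surgery: a sharp distance threshold and a dimension gap

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let Σ be a closed oriented surface of genus g ≥ 2, let G be its mapping class group, and put h = 6g−6. A *curve* is an isotopy class of essential simple closed curves, and d is the metric of the curve graph 𝒞.

A handlebody V with boundary Σ has a set D(V) ⊂ 𝒞 of meridians. The distance of a Heegaard splitting V ∪_Σ W is d(V,W) = d(D(V),D(W)). For φ ∈ G, let φW be the handlebody whose meridian set is φD(W).

Following Lustig and Moriah, a curve c is *n-optimal* if d(V,T_c^m W) ≥ n for all m ≠ 0, where T_c is the Dehn twist about c. We call c *strongly n-optimal* if d(V,φW) ≥ n for every infinite-order φ ∈ G that fixes c.

### Previous results

* Lustig and Moriah [LM1] proved that, for each splitting and each fixed n, the closure of the set of non-n-optimal curves has measure zero in the (6g−7)-sphere PML of projective measured laminations. They proved an analogue for Heegaard diagrams in [LM2].
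* Their proof relies on the fact that the handlebody limit set Λ(V), the closure of D(V) in PML, has measure zero. This is due to Masur [Ma2] in genus two and Kerckhoff [K2] in general, with a correction by Gadre [Ga].
* Put d_V = d(c,D(V)), d_W = d(c,D(W)) and n₀ = max(1,d(V,W)). Yoshizawa [Yo] proved that d_V+d_W−2 ≤ d(V,T_c^mW) ≤ d_V+d_W, provided that d_V,d_W ≥ 2, that d_V+d_W−2 > n₀, and that m ≥ n₀+d_V+d_W.
* Quantitative results are known in other models. For random walks on G, Heegaard distance grows linearly and is large with exponentially high probability [Mah, LMW, MS]. For lattice points in Teichmüller space, Yang [Ya] proved that those whose geodesics avoid a prescribed pattern are exponentially rare.

### New results

Fix a hyperbolic metric o on Σ, with length function ℓ, and fix a curve x. The number of curves of length at most L is asymptotic to a positive multiple of L^h [Mi1].

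**Theorem A.** There is λ > 0, depending only on g, with the following property. For every η > 0 there are κ,C > 0 and, for each L ≥ 2, a set B_L of at most CL^{h−κ} curves, such that

$$\bigl|\,d(V,\varphi W)-2\lambda\log L\,\bigr|\le \eta\log L$$

holds simultaneously for

* every curve c ∉ B_L with ℓ(c) ≤ L;
* every infinite-order φ ∈ G fixing c, in particular every T_c^m with m ≠ 0;
* all handlebodies V,W with d(x,D(V)) ≤ κ log L and d(x,D(W)) ≤ κ log L.

This gives a sharp threshold for every fixed splitting. Put n = ⌊s log L⌋ and consider the curves of length at most L. If s < 2λ, all but a polynomially small proportion are strongly n-optimal. If s > 2λ, only a polynomially small proportion are n-optimal.

**Theorem B.** There is κ_g > 0, depending only on g, with the following property. For any genus g Heegaard splitting and any n, let E be the set of curves that are not strongly n-optimal. Then:

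1. The closure of E in PML has upper box dimension, and hence Hausdorff dimension, at most 6g−7−κ_g.
2. E contains O(L^{6g−6−κ_g}) curves of length at most L.

Dimensions refer to the piecewise linear structure of PML. Part 1 strictly strengthens the main theorem of [LM1]. We also strengthen the theorem of Masur and Kerckhoff.

**Theorem C.** Every genus g handlebody V satisfies

$$6g-8\le \dim_H\Lambda(V)\le\overline{\dim}_B\,\Lambda(V)\le 6g-7-\kappa_g .$$

Theorem B is optimal up to the value of κ_g, which cannot exceed 1 in either part:

**Proposition D.** If n ≥ d(V,W)+3, the closure of the set of non-n-optimal curves has Hausdorff dimension at least 6g−8. For large L, the number of such curves of length at most L is at least a positive constant times L^{6g−7}.

To my knowledge, no dimension gap, power saving or asymptotic formula for the distance was previously known in this problem. The values of λ and κ_g are not computed here.

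The main step is an exponential large deviation estimate for the progress of Teichmüller geodesics, both in 𝒞 and in 𝒞 with all disc sets coned off (§4). It combines random walks on Teichmüller discs, as used by Athreya [At], with the expander-walk estimate of Ajtai, Komlós and Szemerédi [AKS]. An analogue of Sullivan's shadow lemma then transfers the estimate to curves (§5).

## 2. Results used

### The curve graph

**(C1)** The graph 𝒞 is Gromov hyperbolic [MM1], and the sets D(V) are Q-quasiconvex for some Q = Q(g) [MM2]. Intersecting curves satisfy d(α,β) ≤ 2+2log₂ i(α,β) [He].

**(C2)** The action of G on 𝒞 is acylindrical [Bo]. That is, for every r there are integers R,N such that, whenever d(y,z) ≥ R, at most N elements move both y and z by at most r.

**(C3)** Cone off the disc set of every nontrivial compression body with outer boundary Σ, using edges of length 1/2. Call the resulting G-invariant metric d̂. Thus d̂ ≤ d, and each D(V) has d̂-diameter at most 1. By Maher and Schleimer [MS, Theorems 1.1 and 2.1], the coned-off graph is hyperbolic and has infinite diameter, and geodesics of 𝒞 are uniform unparametrised quasigeodesics in it.

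### Teichmüller space

Let (𝒯,d_T) be Teichmüller space and ML the space of measured laminations. Thurston measure ν on ML is G-invariant and homogeneous of degree h. Write |ξ|_X for the square root of the extremal length of ξ on X ∈ 𝒯.

**(T1)** By [GM] and [K1],

$$i(\xi,\zeta)\le|\xi|_X|\zeta|_X,\qquad e^{d_T(X,Y)}=\sup_{\xi\ne0}\frac{|\xi|_Y}{|\xi|_X}.$$

The supremum may be taken over curves. The functions |·|_o and ℓ are comparable.

**(T2)** A pair (ξ,ζ) *fills* if i(ξ,·)+i(ζ,·) is positive on ML∖{0}. This is an open condition. Taking vertical and horizontal laminations is a homeomorphism from nonzero marked quadratic differentials to filling pairs [GM].

Write q(ξ,ζ) for the differential and X(ξ,ζ) = X(ζ,ξ) for its base surface X. Its area is

$$i(\xi,\zeta)=|\xi|_X^2=|\zeta|_X^2,$$

and a curve α has flat length at most i(α,ξ)+i(α,ζ). Every ξ ≠ 0 is the vertical lamination of a differential on any given X [HM].

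The group SL₂(ℝ) acts on the bundle π: 𝒬 → 𝒯 of unit-area differentials. We write r_θ for rotations. The Teichmüller flow is g_t q(ξ,ζ) = q(e^tξ,e^{−t}ζ).

**(T3)** Let q¹(ξ,ζ) be q(ξ,ζ) rescaled to unit area. The measure

$$\tilde\mu(\mathcal A)=(\nu\times\nu)\{(\xi,\zeta)\text{ filling}:\ i(\xi,\zeta)\le1,\ q^1(\xi,\zeta)\in\mathcal A\}$$

on 𝒬 is a multiple of the lift of the Masur–Veech probability measure μ on 𝒬/G [Ma1, Mi2]. The measure μ is SL₂(ℝ)-invariant, has full support, and is mixing for g_t. Since G acts properly, for compact Ω and G-invariant 𝒜 we have

$$\tilde\mu(\mathcal A\cap\Omega)\le C_\Omega\,\mu(\mathcal A/G).\tag{1}$$

Moreover, ν-almost every lamination is minimal, filling and uniquely ergodic [Ma1].

**(T4)** The SL₂(ℝ)-action on L²(μ) has a spectral gap (Avila and Resende [AR]). We use this in the following form. There are numbers s_t → 0 such that

$$|\langle u\circ g_t,v\rangle|\le s_t\|u\|_2\|v\|_2$$

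for all SO(2)-invariant u,v ∈ L²(μ) of mean zero.

**(T5)** Let σ(X) be the set of curves α minimising |α|_X. They satisfy |α|_X ≤ B for some B = B(g). We use two facts from [MM1], with constants depending only on g.

* If Y lies on the Teichmüller segment [X,Z], then σ(Y) is within bounded distance of every geodesic of 𝒞 from a curve of σ(X) to a curve of σ(Z).
* Every q ∈ 𝒬 contains an essential annulus whose width is bounded below.

A curve of bounded q-length crosses that annulus a bounded number of times. The curves of σ(πq) have q-length at most B. Hence a curve of q-length at most M lies within distance C(M,g) of σ(πq).

**(T6)** Fix Dehn–Thurston coordinates on ML, and let dist be the associated homogeneous metric. In these coordinates ν is a multiple of Lebesgue measure, and intersection number is Lipschitz ([LS]; see also [AH, Theorem 4.10]):

$$|i(\alpha,\xi)-i(\alpha,\xi')|\le C\,|\alpha|_o\operatorname{dist}(\xi,\xi').$$

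### Two coarse distances on 𝒯

For ρ ∈ {d,d̂}, put

$$\rho(X,Y)=\max\{\rho(\alpha,\beta):\alpha\in\sigma(X),\ \beta\in\sigma(Y)\}.$$

This is a G-invariant Borel function satisfying the triangle inequality. There is A = A(g) ≥ 1 such that

$$\rho(X,Y)\le A\,(d_T(X,Y)+1),\tag{2}$$

$$\rho(X,Z)\ge\rho(X,Y)+\rho(Y,Z)-A\qquad\text{if }Y\in[X,Z].\tag{3}$$

Indeed, (T1) gives i(α,β) ≤ B²e^{d_T(X,Y)} for α ∈ σ(X) and β ∈ σ(Y), so (2) follows from (C1). By (T5), (C3) and the Morse lemma, σ(Y) is within bounded ρ-distance of a ρ-geodesic from σ(X) to σ(Z). This gives (3).

## 3. The distance after regluing

The following consequence of hyperbolicity and acylindricity is a version of Yoshizawa's estimate with a larger additive constant. It needs no large power of the twist.

**Proposition 1.** There is K = K(g) with the following property. Let d_V = d(c,D(V)) and d_W = d(c,D(W)). Suppose that d_V,d_W ≥ K and d_V+d_W ≥ d(V,W)+K. Then every infinite-order φ fixing c satisfies

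$$d_V+d_W-K\le d(V,\varphi W)\le d_V+d_W .$$

*Proof.* The upper bound holds because d(c,φD(W)) = d_W.

Write (y|y′) = ½(d(c,y)+d(c,y′)−d(y,y′)). This product is φ-invariant. Choose δ = δ(g) so that:

* (y|y″) ≥ min{(y|y′),(y′|y″)} − δ;
* (y|y′) ≥ d(c,[y,y′]) − δ;
* points of [c,y] and [c,y′] at equal distance at most (y|y′) from c are within δ of each other.

Take R,N from (C2) with r = δ, and put K₀ = R+Nδ. We claim that

$$(y|\varphi y)<K_0\quad\text{for every curve }y.\tag{4}$$

Otherwise, induction on j gives (y|φ^j y) ≥ R for 0 ≤ j ≤ N. Let z be the vertex of [c,y] at distance R from c. The N+1 distinct elements φ^j then fix c and move z by at most δ. This contradicts (C2).

Choose v,v′ ∈ D(V) and w,w′ ∈ D(W) with d(v,w) = d(V,W) and d(v′,φw′) = d(V,φW). Applying (4) to w′ gives

$$\min\{(w'|w),\ (w|v),\ (v|v'),\ (v'|\varphi w')\}\le K_0+3\delta .$$

Quasiconvexity gives (w′|w) ≥ d_W−Q−δ and (v|v′) ≥ d_V−Q−δ. The hypothesis gives (w|v) ≥ K/2.

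Put K = 2(K₀+3δ)+Q+δ+1. Then the first three terms exceed K₀+3δ, so (v′|φw′) ≤ K₀+3δ. Hence d(v′,φw′) ≥ d_V+d_W−2(K₀+3δ). ∎

## 4. Large deviations

For ρ ∈ {d,d̂}, define F_t^ρ(q) = ρ(πq,πg_tq). This function descends to 𝒬/G.

**Proposition 2.** There is λ_ρ > 0, depending only on g and ρ, with the following property. For every η > 0 there are C,γ > 0 such that

$$\mu\{q:\ |F_t^\rho(q)-\lambda_\rho t|>\eta t\}\le Ce^{-\gamma t}\qquad\text{for all }t\ge0 .$$

*Proof.* We write F_t for F_t^ρ.

**Step 1: the drift exists and is positive.** The cocycle F_t is subadditive and satisfies (2). By Kingman's theorem, F_t/t converges almost everywhere and in L¹ to a constant λ_ρ ∈ [0,A].

Every curve belongs to some σ(X), so ρ is unbounded on 𝒯×𝒯 by (C3). By (2), there is therefore t > 0 such that F_t ≥ 2A+1 on a nonempty open set. Let p₀ > 0 be the measure of that set.

Let J_N(q) be the number of integers 0 ≤ j < N with F_t(g_{jt}q) ≥ 2A+1. Cut the time interval [0,Nt] at both ends of each of the corresponding blocks [jt,(j+1)t]. There are at most 2J_N cuts, so (3) gives

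$$F_{Nt}\ge(2A+1)J_N-2AJ_N=J_N.$$

Integrating and letting N → ∞ gives λ_ρ ≥ p₀/t > 0.

**Step 2: a random walk rarely makes many atypical steps.** Fix a ∈ (0,1). For τ > 0, put

$$S=\{q:|F_\tau(q)-\lambda_\rho\tau|>a\tau\},\qquad p_\tau=\mu(S).$$

By Step 1, p_τ → 0 as τ → ∞. Fix τ ≥ 1/a, larger than the absolute constant τ₀ of Step 3, such that

$$(p_\tau+s_\tau)^{a/2}\le 1/16 .$$

Choose q with law μ. Independently, choose independent uniform angles θ₁,…,θ_n ∈ ℝ/2πℤ. Put

$$y_1=r_{\theta_1}q,\qquad y_{j+1}=r_{\theta_{j+1}}g_\tau y_j.$$

This is a stationary Markov chain with transition operator P = UΠ, where Uu = u∘g_τ and Π is averaging over SO(2). Let Π₀ be the projection onto the constants. By (T4), ‖ΠUΠ−Π₀‖ ≤ s_τ. Hence ‖P^k−Π₀‖ ≤ s_τ for all k ≥ 2.

Let M be multiplication by the indicator function 1_S. Since ‖MΠ₀M‖ = p_τ, we get ‖MP^kM‖ ≤ p_τ+s_τ for k ≥ 2. So for indices j₁ < … < j_l of the same parity,

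$$\Pr(y_{j_1},\dots,y_{j_l}\in S)=\bigl\langle 1_S,(MP^{j_2-j_1}M)\cdots(MP^{j_l-j_{l-1}}M)1_S\bigr\rangle\le(p_\tau+s_\tau)^l .$$

Call (q,θ) *atypical* if more than an of the points y₁,…,y_n lie in S. In that case at least an/2 of their indices have the same parity. Summing over sets of indices gives

$$\Pr(\text{atypical})\le2^n(p_\tau+s_\tau)^{an/2}\le8^{-n}.\tag{5}$$

**Step 3: comparison with a geodesic.** In this step, implied constants depend only on g. Let t ≥ τ/a and n = ⌊t/τ⌋. Fix θ ∈ [−π/4,π/4]^n, and take a Cartan decomposition

$$g_\tau r_{\theta_n}\cdots g_\tau r_{\theta_1}=r_{\psi'}\,g_T\,r_\psi,\qquad T\ge0 .$$

The numbers T and ψ depend on θ but not on q.

Lift q to 𝒬, and put X₀ = πq and X_j = πg_τy_j. These points are the vertices of a piecewise geodesic in the Teichmüller disc of q, which is an isometrically embedded hyperbolic plane. The segments have length τ. The interior angle at X_j is π−2|θ_{j+1}| ≥ π/2.

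In the hyperbolic plane, such paths are uniform quasigeodesics once τ exceeds an absolute constant τ₀. So X_j lies within a bounded distance of [X₀,X_{j+1}], and the bound is independent of τ. Apply (2) and (3) to the triples (X₀,X_j,X_{j+1}) and sum over j. Do the same for the metric d_T. We obtain

$$F_T(r_\psi q)=\rho(X_0,X_n)=\sum_{j=1}^nF_\tau(y_j)+O(n),\qquad T=n\tau+O(n).$$

By (2), replacing T by t changes F_T(r_ψq) by O(n+τ). Note that n ≤ at and τ ≤ at.

Suppose (q,θ) is not atypical. Since 0 ≤ F_τ ≤ 2Aτ, the sum above differs from nτλ_ρ by at most (1+2A)anτ. Hence

$$|F_t(r_\psi q)-\lambda_\rho t|\le C_1at,\qquad\text{where }C_1=C_1(g).$$

The rotation r_ψ preserves μ. Thus for each θ ∈ [−π/4,π/4]^n,

$$\mu\{|F_t-\lambda_\rho t|>C_1at\}\le\mu\{q:(q,\theta)\text{ is atypical}\}.$$

The set of these θ has probability 4^{−n}. Integrating over it and using (5) gives

$$\mu\{|F_t-\lambda_\rho t|>C_1at\}\le4^n\,8^{-n}=2^{-\lfloor t/\tau\rfloor}.$$

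Choose a ≤ η/C₁. The range t < τ/a is absorbed into the constant C. ∎

From now on, F_t and λ refer to the metric d, and F̂_t and λ̂ refer to d̂. This λ is the constant of Theorem A.

## 5. From the flow to curves

For Y in the orbit Go, put 𝔹_Y = {ξ : |ξ|_Y ≤ 1}. These sets all have the same finite positive ν-measure. Proportions of them are measured with ν.

**Lemma 3.** For each b ∈ (0,1] there is D(b) with the following property. Let Y ∈ Go and b ≤ |ξ|_Y ≤ 1. Then for at least 9/10 of the ζ ∈ 𝔹_Y, the pair (ξ,ζ) fills and d_T(X(ξ,ζ),Y) ≤ D(b).

*Proof.* We may assume Y = o. Fix ξ. By the last sentence of (T3), almost every ζ fills with ξ. Choose a compact set of such ζ that makes up at least 9/10 of 𝔹_o.

Since filling is open, every ζ in this set fills with every ξ′ in some compact neighbourhood of ξ. By continuity, the surfaces X(ξ′,ζ) form a bounded set. Finitely many such neighbourhoods cover the compact set {b ≤ |ξ|_o ≤ 1}. ∎

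Put b₀ = min(e^{−2D(1)},1/2) and D = D(b₀). Let Ω be the compact set {q ∈ 𝒬 : d_T(πq,o) ≤ D}. For f ∈ G, write |f| = d_T(o,fo), and define the *shadow*

$$\operatorname{Sh}(f)=\{q\in\Omega:\ d_T(\pi g_{|f|}q,\,fo)\le D\}.$$

**Lemma 4.** For all f ∈ G, we have $\tilde\mu(\operatorname{Sh}(f))\ge\frac35\,\nu(\mathbb B_o)^2e^{-h|f|}$.

*Proof.* Put R = |f| and Y = fo. Let q(α,β) be a unit-area differential at o with πg_Rq(α,β) = Y. Then

$$|\alpha|_o=|\beta|_o=|e^R\alpha|_Y=|e^{-R}\beta|_Y=1 .$$

Choose ξ′ ∈ 𝔹_Y and ζ ∈ 𝔹_o independently and uniformly. Put ξ = e^{−R}ξ′ and ζ′ = e^{−R}ζ. By (T1),

$$1\ge|\xi|_o\ge i(\xi,\beta)=i(\xi',e^{-R}\beta),\qquad 1\ge|\zeta'|_Y\ge i(\zeta',e^R\alpha)=i(\zeta,\alpha).$$

By Lemma 3 with b = 1, with probability at least 9/10 we have

$$i(\alpha,\zeta)=|\alpha|^2_{X(\alpha,\zeta)}\ge e^{-2D(1)}\ge b_0.$$

The same argument at Y applies to i(ξ′,e^{−R}β). So with probability at least 8/10, both |ξ|_o and |ζ′|_Y lie in [b₀,1].

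Now apply Lemma 3 with b = b₀ twice: at o, conditionally on ξ, and at Y, conditionally on ζ′. With probability at least 6/10, the pair (ξ,ζ) fills, X(ξ,ζ) is within D of o, and X(ξ′,ζ′) is within D of Y.

Since q(ξ′,ζ′) = g_Rq(ξ,ζ), these pairs satisfy q¹(ξ,ζ) ∈ Sh(f). They also satisfy i(ξ,ζ) ≤ 1. Finally, (ξ,ζ) is uniformly distributed on e^{−R}𝔹_Y × 𝔹_o, which has measure ν(𝔹_o)²e^{−hR}. ∎

**Lemma 5.** Let 𝒜 ⊂ 𝒬 be a G-invariant Borel set, and let k ≥ 0 be an integer. Then

$$\#\{f:\ \lceil|f|\rceil=k,\ \operatorname{Sh}(f)\subset\mathcal A\}\le Ce^{hk}\mu(\mathcal A/G),$$

where C is independent of 𝒜 and k.

*Proof.* If q ∈ Sh(f) and ⌈|f|⌉ = k, then fo is within D+1 of πg_kq. So each q lies in at most #{f : |f| ≤ 2D+2} of these shadows, which is a finite number. Sum the estimate of Lemma 4 and apply (1). ∎

**Lemma 6.** There are a finite set ℱ of curves and a constant C with the following property. Every curve c lies in f_cℱ for some f_c ∈ G with |f_c| ≤ log ℓ(c)+C.

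*Proof.* Let Γ be the union of the geodesic c and the edges of a fixed geodesic triangulation of (Σ,o). This graph has disc faces and total length O(ℓ(c)).

Contract a spanning tree of Γ that contains all but one edge of c. Then repeatedly delete edges, other than c, that have different faces on their two sides. The result is a one-vertex graph Δ with disc faces, and c is one of its edges.

The dual graph of Δ is connected and has at most one non-loop edge. So Δ has at most two faces, and therefore at most 2g+1 edges. These edges generate π₁Σ, and each is represented by a based loop in Γ of length O(ℓ(c)).

There are finitely many such graphs up to orientation-preserving homeomorphism. Fix representatives Δ_i, and let ℱ be the set of their essential edges. Choose f = f_c taking some Δ_i to Δ. Then c ∈ fℱ.

By the Švarc–Milnor lemma, every curve α is freely homotopic to a loop of O(ℓ(α)) edges of Δ_i. Hence ℓ(fα) ≤ Cℓ(c)ℓ(α). By (T1), |f| = d_T(o,f^{−1}o) ≤ log ℓ(c)+C. ∎

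## 6. Proof of Theorem A

Choose a ∈ (0,1/2) with

$$(\lambda+A+2)\,a\le\tfrac14\min(\eta,\lambda).$$

In this section, constants C may depend on g, o, x and a, but not on L, c, V, W or φ. We may assume that L is large, since for bounded L we can put all curves of length at most L into B_L.

**The exceptional set.** Call q ∈ 𝒬 *k-good* if

$$|F_k(q)-\lambda k|\le ak\qquad\text{and}\qquad\hat F_{ak}(q)\ge\hat\lambda ak/2 .$$

By Proposition 2, the differentials that are not k-good have μ-measure at most Ce^{−γk}, for some γ ∈ (0,1).

Call f ∈ G *bad* if Sh(f) contains no ⌈|f|⌉-good differential. By Lemma 5, at most Ce^{hk} elements satisfy ⌈|f|⌉ = k, and at most Ce^{(h−γ)k} of them are bad.

Let B_L consist of the curves c with ℓ(c) ≤ L for which f_c is bad or |f_c| ≤ (1−a) log L. The map c ↦ f_c is at most #ℱ-to-one, and |f_c| ≤ log L+C. Therefore

$$\#B_L\le CL^{h-\gamma}+CL^{h(1-a)}\le CL^{h-\kappa},\qquad\text{where }\kappa=\min(\gamma,\ a,\ \hat\lambda a/8).$$

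**The geodesic from x to c.** Let c ∉ B_L with ℓ(c) ≤ L, and put k = ⌈|f_c|⌉. Then

$$(1-a)\log L\le k\le\log L+C.$$

Choose a k-good q ∈ Sh(f_c), and put X_t = πg_tq. The surface X₀ is within D of o, and X_k is within D+1 of f_co. By (2), σ(X₀) is within C of x, and σ(X_k) is within C of c ∈ f_cℱ. Thus

$$|d(x,c)-\lambda k|\le ak+C.\tag{6}$$

Choose y ∈ σ(X_{ak}). By (T5) and hyperbolicity, y is within C of a geodesic [x,c] of 𝒞. By (2) and k-goodness,

$$d(x,y)\le Aak+C,\qquad \hat d(x,y)\ge\tfrac14\hat\lambda a\log L-C\ge2\kappa\log L-C.\tag{7}$$

**The distance from c to a disc set.** Suppose d(x,D(V)) ≤ κ log L, and let v ∈ D(V) be nearest to c in 𝒞. Then d̂(x,v) ≤ κ log L+1. By (C3), every vertex z of a 𝒞-geodesic [x,v] satisfies d̂(x,z) ≤ κ log L+C. Since d ≥ d̂, it follows from (7) that

$$d(y,[x,v])\ge\kappa\log L-C.$$

The triangle with vertices x, v, c is uniformly slim. So for large L, the curve y must be within C of the remaining side [v,c]. Hence

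$$d(c,D(V))\ge d(c,y)-C\ge d(c,x)-Aak-C.$$

On the other hand, d(c,D(V)) ≤ d(c,x)+κ log L. Combining these bounds with (6) gives

$$|d(c,D(V))-\lambda\log L|\le(\lambda+A+2)a\log L+C\le\tfrac14\min(\eta,\lambda)\log L+C.$$

The same estimate holds for W.

**Conclusion.** We have d(V,W) ≤ 2κ log L ≤ (λ/4) log L. So the hypotheses of Proposition 1 hold for large L. For every infinite-order φ fixing c, that proposition gives

$$|d(V,\varphi W)-2\lambda\log L|\le\tfrac12\eta\log L+C\le\eta\log L.\qquad∎$$

## 7. The dimension gap

**Proposition 7.** There is κ′ > 0, depending only on g, such that for every r the closure Z in PML of

$$E_r=\{c:\hat d(x,c)\le r\}$$

has upper box dimension at most h−1−κ′.

*Proof.* Identify PML with the unit sphere of the metric in (T6). Let Z_ε be the open ε-neighbourhood of Z, and put

$$U_\varepsilon=\{\xi:\ [\xi]\in Z_\varepsilon,\ \tfrac12\le|\xi|_o\le1\},\qquad t=\tfrac12\log(1/\varepsilon).$$

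The Lebesgue measure of Z_ε is comparable to ν(U_ε). It therefore suffices to prove that ν(U_ε) = O(ε^{κ′}).

Let ξ ∈ U_ε. By Lemma 3, for at least 9/10 of the ζ ∈ 𝔹_o, the differential q = q¹(ξ,ζ) is defined and lies in Ω. Also i(ξ,ζ) ≤ 1. We claim that every such q satisfies

$$\hat F_t(q)\le r+C,\tag{8}$$

with C independent of ε.

Put Y = πg_tq and take α ∈ σ(Y). Then |ξ|_Y ≤ e^{−t} and d_T(o,Y) ≤ t+D. So (T1) gives

$$i(\alpha,\xi)\le Be^{-t},\qquad|\alpha|_o\le Ce^{t}.$$

By the definition of U_ε, there are c ∈ E_r and s > 0 with dist(ξ,sc) ≤ Cε and |sc|_o ≥ 1/C. Put c₁ = c/|c|_o. By (T6),

$$i(\alpha,c_1)\le C(e^{-t}+\varepsilon e^t)\le Ce^{-t}.$$

Let q_c = q(c₁,β) be the unit-area differential at o with vertical lamination c₁, so that |β|_o = 1. Put X_u = πg_uq_c. The flat length of α on g_tq_c is at most

$$e^t\,i(\alpha,c_1)+e^{-t}\,i(\alpha,\beta)\le C .$$

By (T5), α is within C of σ(X_t).

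As u → ∞ we have |c|_{X_u} → 0. So by (T1), the curves of σ(X_u) are disjoint from c for large u. For such u > t, inequality (3) gives

$$\hat d(o,X_t)\le\hat d(o,X_u)+A\le r+C.$$

Hence d̂(x,α) ≤ r+C. Since q ∈ Ω, this proves (8).

For small ε we have r+C < λ̂t/2. Apply (T3), then (1), then Proposition 2 with η = λ̂/2:

$$\tfrac9{10}\,\nu(\mathbb B_o)\,\nu(U_\varepsilon)\le\tilde\mu\{q\in\Omega:\hat F_t(q)<\hat\lambda t/2\}\le Ce^{-\gamma t}=C\varepsilon^{\gamma/2}.$$

Here γ depends only on g. Take κ′ = γ/2. ∎

**Proof of Theorem B.** By Proposition 1, every c ∈ E is within distance d(V,W)+n+K of D(V)∪D(W). This union has finite d̂-diameter, so E ⊂ E_r for some r. Part 1 follows from Proposition 7.

For part 2, apply Theorem A with η = λ. For large L, the given handlebodies satisfy its hypothesis and λ log L ≥ n. So every curve of E of length at most L lies in B_L.

Any two hyperbolic length functions are comparable. Hence the exponent κ obtained for one choice of o and x works for all choices. Take κ_g = min(κ,κ′). ∎

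Since D(V) ⊂ E_r for some r, Proposition 7 also gives the upper bound in Theorem C.

## 8. Lower bounds

Let α be a nonseparating meridian of a handlebody W. Let 𝒫 be the set of curves β that bound a one-holed torus containing α. Each β ∈ 𝒫 is a band sum of two copies of α, so 𝒫 ⊂ D(W). The set 𝒫 is a mapping class group orbit in the surface Σ∖α, and the space ML(Σ∖α) has dimension 6g−8.

**The lower bound in Theorem C.** Choose a meridian w of W with i(w,α) > 0. Then w meets every β ∈ 𝒫. Otherwise w and α would be intersecting curves in a one-holed torus. They would then have nonzero algebraic intersection, which is impossible for two meridians.

For positive integers j and k, the multitwist T_α^jT_β^k preserves D(W). By the standard intersection estimate for multitwists [FLP],

$$\tfrac1N\,(T_\alpha^jT_\beta^k)^N w\ \longrightarrow\ j\,i(w,\alpha)\,\alpha+k\,i(w,\beta)\,\beta\qquad(N\to\infty).$$

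So Λ(W) contains every projective class supported on α∪β.

Mapping class group orbits are dense in PML(Σ∖α) [FLP]. Hence Λ(W) contains the projectivisation of

$$\{s\alpha+\xi:\ s\ge0,\ \xi\in ML(\Sigma\setminus\alpha)\}.$$

This is a polyhedron of dimension 6g−8. ∎

**Proof of Proposition D.** Twisting about a meridian of W does not change W. So no meridian of W is n-optimal, and the dimension bound follows from Theorem C.

Every meridian is disjoint from, or equal to, a nonseparating meridian. We may therefore choose α with d(α,D(V)) ≤ d(V,W)+1.

Suppose i(c,α) = 1, and let β ∈ 𝒫 be the boundary of a regular neighbourhood of α∪c. Then T_c fixes β, so β ∈ D(T_c^mW). Hence

$$d(V,T_c^mW)\le d(D(V),\beta)\le d(V,W)+2<n.$$

It remains to count the curves c with i(c,α) = 1.

By Mirzakhani's theorem [Mi1] applied to Σ∖α, for large L the set 𝒫 contains at least a positive constant times L^{6g−8} curves of length at most L. For each such β, consider the pair of pants bounded by β and the two copies of α. The common perpendicular between the two copies has length s, where

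$$\cosh s=\frac{\cosh(\ell(\beta)/2)+\cosh^2(\ell(\alpha)/2)}{\sinh^2(\ell(\alpha)/2)} .$$

Thus s = O(L). Closing this arc up along α gives a curve c_β of length O(L) that meets α once.

The curves T_α^j c_β with 0 ≤ j ≤ L are distinct, meet α once, and have length O(L). Each of them, together with α, determines β. This gives at least a positive constant times L^{6g−7} non-n-optimal curves of length O(L). Rescaling L finishes the proof. ∎
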